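\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\Char}{\mathop{\rm Char}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Ward's conjecture with finite-dimensional gauge groups\\ fails in dimension 1+2\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We prove that the Kadomtsev--Petviashvili equation and the Boiti--Leon--Pempinelli, Davey--Stewartson and Nizhnik systems
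are not reductions of the anti-self-dual Yang--Mills equations with any finite-dimensional gauge group.
The reductions allowed combine a conformal symmetry with arbitrary differential constraints, potentials and differential substitutions.
More generally, every isospectral Lax representation of these models by vector fields and finite matrices is fake.
The obstruction is a rank condition on the module of the linearized system.
The same module determines the large families of solutions of the Boiti--Leon--Pempinelli system that are singled out by algebraic differential constraints:
every proper irreducible family that contains an arbitrary function of two variables
comes from the linear heat equation by Laplace transformations.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Many classical integrable equations descend from one model, the anti-self-dual Yang--Mills (ASDYM) equations.
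Among them are the Korteweg--de Vries, nonlinear Schr\"odinger and sine-Gordon equations, the six Painlev\'e equations
and, in three independent variables, the Bogomolny equations and the integrable chiral model~\cite{MW}.
Ward~\cite{Ward} conjectured that many, and perhaps all, integrable equations
are reductions of the self-duality equations or of their generalizations.

The standing test of this conjecture is provided by the soliton equations of dimension 1+2.
We consider, over~$\CC$, the Kadomtsev--Petviashvili (KP) equation
\begin{equation}\label{KP}
(u_t+6uu_x+u_{xxx})_x+3u_{yy}=0,
\end{equation}
the Davey--Stewartson (DS) system
\begin{equation}\label{DS}
q_t=\Box q+hq,\quad r_t=-\Box r-hr,\quad h_{xy}=-2\Box(qr),\qquad \Box:=\p_x^2-\p_y^2,
\end{equation}
the Nizhnik (or Nizhnik--Veselov--Novikov) system
\begin{equation}\label{Niz}
u_t=u_{xxx}+u_{yyy}-3(fu)_x-3(gu)_y,\quad f_y=u_x,\quad g_x=u_y,
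\end{equation}
and the Boiti--Leon--Pempinelli (BLP) system~\cite{BLP}
\begin{equation}\label{BLP}
u_{ty}=(u^2-u_x)_{xy}+2v_{xxx},\quad v_t=v_{xx}+2uv_x.
\end{equation}
The KP and DS equations were derived from self-duality with infinite-dimensional gauge algebras~\cite{ACT},
and KP was given a generalized twistor description in~\cite{Mason}.
It has long been expected that a finite-dimensional gauge group does not suffice, cf.~\cite{MW}, but we know of no proof.
Comparing orders or principal symbols does not settle the matter.
Null symmetries, nilpotent Higgs fields and differential substitutions do produce equations of high order with degenerate symbols.

Our starting point is the analysis of the system~\eqref{BLP} by Maltseva and Popovych~\cite{MP}.
Its Lie reductions led them to the second to fifth Painlev\'e equations and to the Liouville and $\sinh$-Gordon equations,
all of which are familiar ASDYM reductions.
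They also found differential constraints whose solutions are expressed via the heat equation,
extended these solutions by Laplace transformations,
and pointed out that no efficient way of selecting compatible constraints is available.
This suggests two questions.
Is the system~\eqref{BLP} itself an ASDYM reduction?
Are there other constraints with equally large solution sets?

We answer both in the negative.
The main result, Theorem~\ref{thm:main}, states that none of the models \eqref{KP}--\eqref{BLP}
is a reduction of the ASDYM equations with a finite-dimensional gauge group,
or of any isospectral Lax system formed by vector fields and finite matrices.
The second class includes the ASDYM hierarchy reduced by translations.
Theorem~\ref{thm:constraints} states that the two Laplace chains of~\cite[Section~8.1]{MP}
contain every proper irreducible algebraic family of solutions of~\eqref{BLP} with an arbitrary function of two variables.

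In Section~\ref{sec:modules} we recall invariants of linear systems
that ignore solutions depending only on functions of one variable.
This point of view goes back to Kolchin~\cite{Kolchin}; see~\cite{CS} for the related Jordan--H\"older theory.
Reductions are defined in Section~\ref{sec:reductions}.

Section~\ref{sec:rank} contains the obstruction.
We use an algebraic form of the Penrose transform~\cite{EPW} to introduce the spectral parameter into the linearized equations,
and we show that this forces certain ranks to coincide.
Two earlier ideas are close to this argument.
Calderbank and Kruglikov~\cite{CK} proved that dispersionless Lax pairs are characteristic for the linearization,
and Zakharov and Konopelchenko~\cite{ZK} studied obstructions to recursion operators in higher dimensions.

In Section~\ref{sec:BLP} we prove that the linearization of~\eqref{BLP} is irreducible unless its Laplace sequence terminates,
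and we deduce the result on constraints.
It is analogous to the relation between Laplace invariants and Darboux integrability in two variables~\cite{SZ}.
The other three models and the main theorem are treated in Section~\ref{sec:main}.
Section~\ref{sec:conclusion} discusses the scope of the results.

\section{Modules of linearized systems}\label{sec:modules}

Let $K\supset\CC$ be a field with commuting derivations $\p_t$, $\p_x$, $\p_y$ that vanish on~$\CC$,
for instance the field of meromorphic functions on a domain in~$\CC^3$.
Solutions are tuples of elements of such fields.
Put $\D=K[\p_t,\p_x,\p_y]$.
A linear system over~$K$ defines a left $\D$-module, with the unknowns as generators and the equations as relations.
The module of the linearization of a system at a given solution is denoted by~$M$.

We use standard facts on good filtrations~\cite{Bjork}.
Give positive integer weights to the three derivations, so that $\gr\D=K[\tau,\xi,\eta]$.
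For a finitely generated module~$X$ with a good filtration, $\dim_KF_jX$ grows like~$j^n$,
where $n\leqslant3$ does not depend on the weights.
We call $X$ \emph{small} if $n\leqslant1$.
For a linear system this means that the general solution contains no arbitrary function of two variables.

Suppose that $n\leqslant2$.
The \emph{cycle} $p_X\in K[\tau,\xi,\eta]$ is the product, with multiplicities,
of the equations of the two-dimensional components of the support of~$\gr X$.
It depends on the weights but not on the good filtration.
It is multiplicative in short exact sequences, is preserved by extensions of~$K$, and is constant exactly when $X$ is small.
For unit weights, the support of $\gr X$ is the characteristic variety $\Char X\subset\PP^2$,
and $e(X):=\deg p_X$ is the multiplicity of~$X$.

We call $X$ \emph{critical} if $n=2$ and $X/Y$ is small for every nonzero submodule~$Y$.
All nonzero submodules of a critical module are critical.

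For independent constant vector fields $V$ and~$W$, the Ore domain $K[V,W]$ has a skew field of fractions $K(V,W)$. We set
\[
\rk_{V,W}X:=\dim_{K(V,W)}K(V,W)\otimes_{K[V,W]}X,
\]
and write $\rk_{x,y}$ for $\rk_{\p_x,\p_y}$, etc.
These ranks are additive and vanish on small modules.

\begin{lemma}\label{lem:basic}
{\rm(i)} Let $X$ be defined by a square system.
Suppose that the matrix formed by the terms of highest weight in each equation has determinant $p\ne0$.
Then $p_X=p$, and $X$ has no nonzero small submodules.

{\rm(ii)} If constant vector fields $V$, $W$, $W'$ form a basis and are homogeneous for the weights,
then $\rk_{V,W}X\geqslant\deg_{W'}p_X$.
\end{lemma}

\begin{proof}
(i) The symbol matrix is injective, so $\gr X$ is its cokernel.
This cokernel has projective dimension at most one.
Hence its associated primes have height one, and its cycle is~$p$.

(ii) The right-hand side is the rank of $\gr X$ over the polynomial ring in the symbols of $V$ and~$W$.
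Elements with independent symbols are independent.
\end{proof}

\section{Lax systems and reductions}\label{sec:reductions}

Let $\mathfrak g$ be a finite-dimensional Lie algebra. A \emph{Lax system} consists of operators
\[
L_i=V_i(\lambda)+A_i(\lambda),\quad i=1,\dots,s,\qquad\mbox{subject to}\qquad [L_i,L_j]=\textstyle\sum_lc_{ij}^l(\lambda)L_l.
\]
Here the $V_i$ are prescribed vector fields in $(t,x,y)$, the $c^l_{ij}$ are prescribed functions,
and the $A_i$ are unknown $\mathfrak g$-valued functions.
All of them are polynomials in~$\lambda$ of degree at most~$d$, with variable coefficients.
We assume that the span of the~$V_i$ over $K(\lambda)$ has dimension at least two.
We also assume that the common zeros of the $V_i$ on the projective $\lambda$-line do not depend on $(t,x,y)$,
and denote their set by $\Sigma\subset\PP^1(\CC)$.
The point $\infty$ is a common zero if all $V_i$ have degree less than~$d$.

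With $a_i=\delta A_i$ and $\nabla_i=V_i+\mathop{\rm ad}A_i$, the linearized compatibility conditions are
\begin{equation}\label{lin}
\nabla_ia_j-\nabla_ja_i=\textstyle\sum_lc^l_{ij}a_l.
\end{equation}
A solution is \emph{pure gauge of order~$k$} if $a_i=\nabla_i\chi$,
where $\chi$ is rational in~$\lambda$ and its only poles are poles of order at most~$k$ on~$\Sigma$.
For $\Sigma=\varnothing$ these are the usual $\lambda$-independent gauge transformations.

A symmetry reduction of the ASDYM equations to three variables is defined by a nonzero conformal Killing field~$Z$ of complexified flat space.
It is a system on the local space of orbits of~$Z$, on which we allow arbitrary coordinates $(t,x,y)$.

\begin{lemma}\label{lem:null}
If $Z$ is null, then the reduced ASDYM equations are the compatibility conditions of a Lax system with $s=2$, $d=1$ and $\Sigma=\varnothing$.
\end{lemma}

\begin{proof}
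Identify the compactified space with the Grassmannian of planes in~$\CC^4$.
Then $Z$ is induced by a nonscalar endomorphism~$C$ of~$\CC^4$,
and $Z$ is null if and only if $a\wedge b\wedge Ca\wedge Cb=0$ for all $a$ and~$b$.
Choose $a$ such that $a$ and $Ca$ span a plane~$P$.
Then $Cb\in P+\CC b$ for every $b\notin P$.
It follows that $C$ preserves~$P$ and is scalar on $\CC^4/P$.

Take $P$ as the point at infinity.
In the affine chart $\mathop{\rm Hom}(\CC^4/P,P)$ we have $Z=(b^{AA'}+m^A_Bx^{BA'})\p_{AA'}$ with constant $b$ and~$m$.
Anti-self-duality means that the covariant derivatives along $\mathsf V_A=\p_{A0'}+\lambda\p_{A1'}$, $A=0,1$, commute for all~$\lambda$.
Since $[Z,\mathsf V_A]=-m^B_A\mathsf V_B$,
two independent combinations of the~$\mathsf V_A$ with $\lambda$-independent coefficients commute with~$Z$.
They descend to vector fields $V_1$, $V_2$ on the orbit space.
The plane spanned by the $\mathsf V_A$ projects onto a nonzero space for every~$\lambda$,
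and at a given point it contains~$Z$ for only one~$\lambda$.
\end{proof}

By a \emph{master system} we mean either a symmetry reduction of the ASDYM equations with a finite-dimensional gauge group
or the compatibility conditions of a Lax system.
Let $\mathcal R$ be obtained from a master system by adding arbitrary unknowns and arbitrary differential equations.
This covers gauge fixing, algebraic ansatzes, differential constraints, potentials and pseudopotentials.
Suppose that a differential substitution maps solutions of~$\mathcal R$ to solutions of a system~$\mathcal E$.

Fix a solution of~$\mathcal R$, with image~$u$.
Let $N$ be the module of the linearization of~$\mathcal R$, and $M$ that of the linearization of $\mathcal E$ at~$u$.
Let $N_k$ be obtained from~$N$ by adjoining the coefficients of~$\chi$
and the equations saying that the deformation is pure gauge of order~$k$.
For the ASDYM equations the usual gauge transformations are meant, so that $N_k=N_0$.

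\begin{definition}\label{def:red}
The system $\mathcal E$ is a \emph{reduction of the master system at~$u$} if the above data can be chosen so that
\begin{itemize}\itemsep=0ex
\item[(R1)] the linearized substitution defines an injective homomorphism $M\to N$;
\item[(R2)] the composition $M\to N\to N_k$ is not injective for any~$k$.
\end{itemize}
\end{definition}

\begin{remark}
Condition (R1) says that $\delta u$ obeys the linearization of~$\mathcal E$ and no further equations.
Thus the substitution produces~$\mathcal E$, and not only a special family of its solutions.
Suppose that $\mathcal R$ is algebraic and irreducible and that the substitution is dominant.
Then (R1) holds at the generic point of~$\mathcal R$,
because a field extension in characteristic zero induces an injection of K\"ahler differentials, cf.~\cite{Johnson}.

Condition (R2) only asks that pure gauge deformations do not account for all~$\delta u$.
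It holds, in particular, when the substitution is gauge invariant.
It excludes fake Lax pairs, cf.~\cite{CN}, such as
$\p_x+3\lambda u_y$, $\p_y-\lambda(u_t+6uu_x+u_{xxx})$ for the equation~\eqref{KP}.
\end{remark}

\section{Rank condition for reductions}\label{sec:rank}

In this section $K$ is algebraically closed.
Conditions (R1) and (R2) are preserved on passing to the algebraic closure.

\begin{theorem}\label{thm:rank}
Let $\mathcal E$ be a reduction of a master system at a solution for which $M$ is critical.
Suppose that $\Char M$ lies in the union of the lines $V=0$,
where $V$ runs through a finite set~$\mathcal V$ of constant vector fields.
Then there is $V\in\mathcal V$ such that all nonzero values of the function $W\mapsto\rk_{V,W}M$ are equal.
\end{theorem}

Fix a Lax system.
Consider an open subset of $\PP^1\setminus\Sigma$ contained in one of the two standard charts.
In the chart at infinity we replace $V_i$ by $\lambda^{-d}V_i$ and rename the coordinate.
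The ring of functions of the subset is then $R=\CC[\lambda,1/\Delta]$ with $\Delta\in\CC[\lambda]$,
and the $V_i$ have no common zeros outside the roots of~$\Delta$.
A \emph{Lax module} is a finitely generated $\D\otimes_\CC R$-module
that has a good filtration, with unit weights and $R$ in degree zero, such that $V_iF_j\subset F_j$ for all $i$ and~$j$.
Note that $\lambda$ commutes with~$\D$.

\begin{lemma}\label{lem:penrose}
For large~$k$, the kernel of $N\to N_k$ has a finite filtration whose factors are $\D$-subquotients of Lax modules.
\end{lemma}

\begin{proof}
Allow $\chi$, the $a_i$ and the equations~\eqref{lin} to have poles of order at most~$k$ on~$\Sigma$.
Their coefficients generate free $\D$-modules $P^k_0$, $P^k_1$, $P^k_2$, which form a complex $P_2^k\to P^k_1\to P^k_0$.
Let $I_k$ be its middle homology.
Setting the polar parts equal to zero gives a map $I_k\to I_0$, whose image we denote by~$J$.
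The module $N_k$ is the pushout of the diagram $N\leftarrow P^k_1/\mathop{\rm im}P^k_2\to P^k_0$.
Hence the kernel of $N\to N_k$ is the image of $I_k$ in~$N$, which is a quotient of~$J$.

The same operators, regarded as matrices depending on~$\lambda$,
define a complex $\mathcal C_2\to\mathcal C_1\to\mathcal C_0$ of sheaves on~$\PP^1$,
where $\mathcal C_j$ is a finite sum of copies of $\D\otimes\mathcal O(-jd)$.
Its leading part is a sum of copies of the beginning of the Koszul complex of the symbols of the~$V_i$.
These symbols annihilate Koszul homology.
Therefore the sections of the homology sheaves $\mathcal H_0$ and~$\mathcal H_1$ over each of the open sets considered above form Lax modules.

Put $\omega_k=\Omega^1(-k\Sigma)$.
Then $H^0(\mathcal C_j\otimes\omega_k)=0$, and $H^1(\mathcal C_j\otimes\omega_k)=P^k_j$ by Serre duality.
Thus $I_k$ is the hypercohomology of $\mathcal C_\bullet\otimes\omega_k$ in degree zero.
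The second hypercohomology spectral sequence gives the exact sequence
\[
0\to H^1(\mathcal H_1\otimes\omega_k)\to I_k\to H^0(\mathcal H_0\otimes\omega_k)\to0,
\]
which is compatible with the maps $I_k\to I_0$.

By Noetherianity, the subsheaf of $\mathcal H_0$ supported on~$\Sigma$ is annihilated by a fixed power of the ideal of~$\Sigma$.
So for large~$k$ the image of $\mathcal H_0\otimes\omega_k\to\mathcal H_0\otimes\omega_0$ has no sections supported on~$\Sigma$.
The image of $J$ in $H^0(\mathcal H_0\otimes\omega_0)$ therefore embeds in the sum of the two Lax modules
of sections over the standard charts with $\Sigma$ removed.

The module $H^1(\mathcal H_1\otimes\omega_0)$ does not change when we factor out the subsheaf supported on~$\Sigma$.
After this, it is a quotient of the module of sections over the intersection of the two charts.
That module embeds in the Lax module obtained by removing~$\Sigma$.
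\end{proof}

We need an elementary growth estimate.
Let $R'=K[\lambda,1/\Delta']$, where now $\Delta'\in K[\lambda]$.
Let $R'_n$ consist of the fractions $f/\Delta'^n$ with $\deg f\leqslant n(1+\deg\Delta')$.
These spaces exhaust~$R'$, their dimensions grow linearly, $R'_nR'_m\subset R'_{n+m}$, and derivations map $R'_n$ into $R'_{n+1}$.
Suppose that an $R'$-module~$E$ with finitely many generators~$e_a$ is stable under a constant vector field.
This field maps $\sum R'_ne_a$ into $\sum R'_{n+c}e_a$, with $c$ independent of~$n$.
Two consequences follow.
\begin{itemize}\itemsep=0ex
\item[(G1)] If $E$ is stable under several constant vector fields,
then the words of length at most~$n$ in these fields, applied to a fixed element, span a $K$-space of dimension $O(n)$.
\item[(G2)] If $E$ is stable under~$V$, then it has finite rank over $K[V]$.
\end{itemize}

\begin{proposition}\label{pro:rank}
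Let a critical module~$S$ be a $\D$-subquotient of a Lax module~$\mathcal L$,
and let $\Char S$ lie in the union of the lines $V=0$, $V\in\mathcal V$.
Then, for some $V\in\mathcal V$, all nonzero ranks $\rk_{V,W}S$ are equal.
\end{proposition}

\begin{proof}
We may replace $S$ by any nonzero submodule, since this does not change its ranks.
Say that a $\D$-module \emph{meets}~$S$ if it has a subquotient isomorphic to a nonzero submodule of~$S$.
The modules that do not meet~$S$ are closed under subquotients, extensions and sums.
The largest such submodule of~$\mathcal L$ is stable under all $\D$-endomorphisms, hence under~$R$.
Factoring it out, we can assume that $\mathcal L\ne0$ and that every nonzero $\D$-submodule of~$\mathcal L$ meets~$S$.

\medskip\noindent{\bf I.}
Suppose that $\mathcal L$ has $K[\lambda]$-torsion.
Then some nonzero $m\in F_j$ is annihilated by $\mu=\lambda-\lambda_0$, where $\lambda_0\in K$ and $\Delta(\lambda_0)\ne0$.
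Choose $i$ such that the vector field $U:=V_i|_{\lambda=\lambda_0}$ is nonzero.
The $\mu$-primary part~$T$ of~$F_j$ is finite-dimensional over~$K$ and stable under~$V_i$.
Let $n$ be the least exponent with $\mu^nT=0$, and take $m'\in T$ with $\mu^{n-1}m'\ne0$. Then
\[
0=V_i\mu^nm'=\mu^nV_im'-n(U\lambda_0)\mu^{n-1}m'=-n(U\lambda_0)\mu^{n-1}m'.
\]
Hence $U\lambda_0=0$, that is, $U$ commutes with~$\mu$.

Write $V_i-U=\mu V'$, where $V'$ is a vector field polynomial in~$\lambda$.
On $\ker\mu$ the operator $\mu V'$ acts as multiplication by an element of~$K$.
So $U$ preserves the finite-dimensional space $F_j\cap\ker\mu$.
It then preserves $F_l\D\cdot(F_j\cap\ker\mu)$ for each~$l$, and thus acts locally finitely on~$\D m$.
Consequently it acts locally finitely on a nonzero submodule of~$S$.
The characteristic variety of this submodule is the line $U=0$, so $U$ is proportional to some $V\in\mathcal V$.
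For this~$V$ all the ranks $\rk_{V,W}S$ vanish.

\medskip\noindent{\bf II.}
Suppose that $\mathcal L$ has no $K[\lambda]$-torsion.
Then it embeds in $\mathcal L'=R'\otimes\mathcal L$ for any nonzero multiple $\Delta'\in K[\lambda]$ of~$\Delta$.
We will enlarge $\Delta'$ several times.
Let $\Pi$ be the $K(\lambda)$-span of the~$V_i$.
Each element of~$\Pi$ preserves all $F_j\mathcal L'$ once $\Delta'$ is large enough.

Choose a constant vector field~$W_0$ that spans all vector fields together with~$\Pi$.
For large $\Delta'$ there are finitely many elements~$e_a$ that generate $\mathcal L'$ over $R'[W_0]$
and whose derivatives lie in $\sum(R'e_b+R'W_0e_b)$.
Give the elements of $R'_nW_0^le_a$ the weight $n+l$.
Each derivation raises this weight by a bounded amount.
Hence every finitely generated $\D$-submodule of~$\mathcal L'$ has at most quadratic growth.

No nonzero submodule of~$\mathcal L$ is small, since it meets~$S$.
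A nonzero finitely generated submodule of least multiplicity is therefore critical.
It meets~$S$, and its proper quotients are small, so it contains a nonzero submodule of~$S$.
We may thus assume that $S\subset\mathcal L$.

We claim that $\Pi$ contains some $V\in\mathcal V$.
Take a nonzero $m\in S$ and consider the submodule generated by~$m$ in $K(\lambda)\otimes\mathcal L$ over $K(\lambda)[\p_t,\p_x,\p_y]$.
Its characteristic variety lies in the zero set of~$\Pi$, which is at most one point.
It also lies in the union of the lines $V=0$.
If the claim fails, this variety is empty, so the submodule is finite-dimensional over~$K(\lambda)$.
Then $\D m$ is small by~(G1), which is impossible.

Fix $V\in\mathcal V\cap\Pi$.
If $W\in\Pi$, then $V$ and~$W$ preserve each $F_j\mathcal L'$, and (G1) gives $\rk_{V,W}S=0$.
Now let $W,W'\notin\Pi$.
Enlarging $\Delta'$, we have
\[
F_{j+1}\mathcal L'=F_j\mathcal L'+WF_j\mathcal L'=F_j\mathcal L'+W'F_j\mathcal L'\quad\mbox{for all large } j.
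\]
Let $\FF=K(V)$ be the skew field of fractions of $K[V]$.
By (G2), the spaces $\FF\otimes F_j\mathcal L'$ are finite-dimensional over~$\FF$.
They form a good filtration of $\FF\otimes\mathcal L'$ both over $\FF[W]$ and over $\FF[W']$.
The same is true of the induced filtration of the submodule $\FF\otimes S$.
So $\rk_{V,W}S$ and $\rk_{V,W'}S$ both equal the eventual dimension of the graded pieces of this one filtration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By (R1) and (R2), the kernel $Y$ of $M\to N_k$ is a nonzero submodule of the kernel of $N\to N_k$.
It is critical and has the same ranks as~$M$.
For a Lax system, Lemma~\ref{lem:penrose} shows that a nonzero submodule of~$Y$ is a subquotient of a Lax module,
and Proposition~\ref{pro:rank} applies.
By Lemma~\ref{lem:null}, this includes the ASDYM equations reduced by a null field.

Let $Z$ be non-null.
By the pushout argument in Lemma~\ref{lem:penrose}, $Y$ is a subquotient of the middle homology of the complex of $\D$-modules
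defined by the deformation complex $\Lambda^0\otimes\mathfrak g\to\Lambda^1\otimes\mathfrak g\to\Lambda^2_+\otimes\mathfrak g$ on invariant forms.
The symbol sequence of this complex is exact at every non-null covector.
The metric is nondegenerate on the covectors annihilating~$Z$, so $\Char Y$ lies in a smooth conic.
But $Y$ is not small, so $\Char Y$ contains one of the lines $V=0$.
This case is therefore impossible.
\end{proof}

\section{Laplace transformations and differential constraints}\label{sec:BLP}

Put $w=v_x$. The linearization of the system~\eqref{BLP} is
\[
\p_y(\p_t+\p_x^2-2\p_x\circ u)\delta u=2\p_x^3\delta v,\qquad (\p_t-\p_x^2-2u\p_x)\delta v=2w\,\delta u.
\]
For the weights $(2,1,1)$ of $(\p_t,\p_x,\p_y)$, Lemma~\ref{lem:basic} gives $p_M=\eta(\tau^2-\xi^4)$.

The forward and inverse Laplace transformations \cite{Yurov}, \cite[Section~8.1]{MP}
define the \emph{Laplace sequence} of a solution by $(u_0,w_0)=(u,w)$ and
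\begin{equation}\label{Laplace}
u_{n+1}-u_n=\frac{w_{n,x}}{w_n},\qquad w_n-w_{n-1}=u_{n,y}.
\end{equation}
The recursion runs in both directions as long as $w_n\ne0$,
and each term satisfies $w_{n,t}=w_{n,xx}+2(u_nw_n)_x$.
The sequence \emph{terminates} if $w_n=0$ for some $n\in\mathbb Z$.

\begin{theorem}\label{thm:BLP}
If the Laplace sequence of a solution of~\eqref{BLP} does not terminate, then $M$ is critical and $\rk_{x,t}M=1$.
\end{theorem}

\begin{proof}
Let $\FF=K(\p_x)$ and $B=\FF[\p_t]$, and write $\bar X=\FF\otimes X$.
If $X$ is a subquotient of~$M$ and $\dim_\FF\bar X<\infty$, then $\rk_{x,y}X=\rk_{x,t}X=0$.
By Lemma~\ref{lem:basic}(ii), the divisor $p_X$ of~$p_M$ involves neither $\tau$ nor~$\eta$, so $X$ is small.
In particular, $M$ embeds in~$\bar M$.
It suffices to compute the rank and to show that $\bar M/\bar Y$ is finite-dimensional for every nonzero submodule $Y\subset M$.

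The equation for~$w_n$ and~\eqref{Laplace} give $(\ln w_n)_t=(u_{n+1}+u_n)_x+u_{n+1}^2-u_n^2$.
Differentiate this with respect to~$x$ and linearize. For $\epsilon_n:=\delta u_n\in M$ we obtain
\begin{equation}\label{H}
(\p_t-b^+_{n+1})\epsilon_{n+1}=(\p_t-b^-_n)\epsilon_n,\qquad b^\pm_n:=\pm\p_x^2+2\p_x\circ u_n\in\FF.
\end{equation}
Linearizing~\eqref{Laplace}, we get in~$\bar M$
\begin{equation}\label{T}
\p_y\epsilon_n=w_n\p_x^{-1}(\epsilon_{n+1}-\epsilon_n)-w_{n-1}\p_x^{-1}(\epsilon_n-\epsilon_{n-1}).
\end{equation}
Set $E_n=\sum_{i\leqslant n}B\epsilon_i$.
The union of the~$E_n$ is stable under~$\p_y$ and contains $\delta u$ and $\delta v=\p_x^{-1}w\p_x^{-1}(\epsilon_1-\epsilon_0)$.
Hence it is~$\bar M$.
By~\eqref{H}, all $\epsilon_n$ are proportional over $K(\p_x,\p_t)$, while $\rk_{x,t}M\geqslant1$ by Lemma~\ref{lem:basic}(ii).
So this rank is one, and there is a $B$-linear map $\bar M\to K(\p_x,\p_t)$ sending $\epsilon_0$ to~1.

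By~\eqref{H}, the image of~$\epsilon_n$ has weighted symbol $\rho^n$, where $\rho=(\tau+\xi^2)/(\tau-\xi^2)$.
Also by~\eqref{H}, the space $E_n$ is spanned over~$\FF$ by the $\epsilon_i$ with $i\leqslant n$ and the $\p_t^j\epsilon_n$ with $j\geqslant1$.
Their symbols $\rho^i$ and $\tau^j\rho^n$ are linearly independent over~$K(\xi)$.
Thus the above map is injective,
and the symbol of each nonzero element of~$E_n$ has order at least $-n$ along $\tau=\xi^2$.
It follows that $\bigcap E_n=0$ and $\dim_\FF E_n/E_{n-1}=1$.

Since $w_n\ne0$, equation~\eqref{T} shows that $\p_y$ induces a bijection $E_n/E_{n-1}\to E_{n+1}/E_n$.
A nonzero $m\in\bar Y$ lies in $E_n\setminus E_{n-1}$ for some~$n$,
and then $\p_y^jm\in E_{n+j}\setminus E_{n+j-1}$ for all $j\geqslant0$.
Hence $E_n$ maps onto $Q:=\bar M/\bar Y$.

The $B$-module $Q$ is a torsion module, so the image of $B\epsilon_n$ in it is finite-dimensional.
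By~\eqref{H}, $E_n/B\epsilon_n$ is the union of a chain whose factors are quotients of the modules $B/B(\p_t-b_i^-)$, $i<n$.
So all but finitely many composition factors of~$Q$ have the form $B/B(\p_t-b)$ with $b\in\FF$ of symbol $-\xi^2$.
The same argument with $\sum_{i\geqslant n}B\epsilon_i$ in place of~$E_n$ shows that all but finitely many have this form with $b$ of symbol~$+\xi^2$.
The two types are not isomorphic.
Indeed, multiplying the generator by $c\in\FF$ replaces $b$ by $cbc^{-1}+c_tc^{-1}$, which has the same symbol.
Therefore $Q$ has finite length and is finite-dimensional over~$\FF$.
\end{proof}

Let $K_0$ be a differential field of coefficient functions.
An irreducible algebraic family of solutions of~\eqref{BLP} is a prime differential ideal of $K_0\{u,v\}$ that contains the equations~\eqref{BLP}.
It is \emph{proper} if it contains a constraint that does not follow from them.
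It \emph{contains an arbitrary function of two variables} if its Kolchin polynomial~\cite{Kolchin} has degree at least two.

\begin{theorem}\label{thm:constraints}
Let a proper irreducible algebraic family of solutions of~\eqref{BLP} contain an arbitrary function of two variables.
Then the Laplace sequence of its generic member terminates.
In other words, finitely many Laplace transformations take this member to a solution with $v_x=0$ or with $u_y=v_x$.
\end{theorem}

\begin{proof}
Let $K$ be the field generated over~$K_0$ by the generic member.
The map $\delta u\mapsto{\rm d}u$, $\delta v\mapsto{\rm d}v$ is a surjection of~$M$ onto the $\D$-module $\Omega_{K/K_0}$.
The growth of the latter is given by the Kolchin polynomial~\cite{Johnson}, so it is not small.

The system~\eqref{BLP} is solved for $u_{ty}$ and~$v_t$ and has no integrability conditions.
The derivatives that are not derivatives of these two, called parametric, are free coordinates on it,
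and their variations form a basis of~$M$ over~$K$.
Take a nonzero polynomial~$f$ of least degree in the parametric derivatives that belongs to the ideal.
One of its partial derivatives does not belong to the ideal.
Hence $\delta f\ne0$ in~$M$, whereas ${\rm d}f=0$.
So $M$ is not critical, and the sequence terminates by Theorem~\ref{thm:BLP}.
Finally, the constraints $v_x=0$ and $u_y=v_x$ are $w_0=0$ and $w_{-1}=0$.
\end{proof}

These two constraints were integrated in \cite[Section~4]{MP}. Up to adding a function of~$y$ to~$v$, their solutions are
\begin{gather*}
\bullet\quad u=-\Phi_x/\Phi,\quad v=0,\qquad\mbox{where}\quad \Phi_t+\Phi_{xx}-H(t,x)\Phi=0,\\
\bullet\quad u=\Phi_x/\Phi,\quad v=\Phi_y/\Phi,\qquad\mbox{where}\quad \Phi_t-\Phi_{xx}+H(t,x)\Phi=0,
\end{gather*}
with an arbitrary potential~$H$ and with $y$ as a parameter.

\section{Nonexistence of reductions}\label{sec:main}

We call a solution \emph{generic} if it satisfies no algebraic differential equation with constant coefficients
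other than the consequences of the system.

Table~\ref{tab} collects the data that we need.
For each system the matrix of leading terms is triangular, both for unit weights and for the listed weights.
So the third and fourth columns follow from Lemma~\ref{lem:basic}(i) and are valid at every solution.
In the last column, the lower bound is $\deg_\tau p_M$.
For the upper bound, note that $K(\p_x,\p_y)\otimes M$ is spanned by $\delta u$, by $\delta q$ and~$\delta r$,
by $\delta u$, and by $\delta u$ and~$\delta v$, respectively.

\begin{table}[ht]
\centering
\caption{\footnotesize Invariants of the linearized systems. Here $\Box=\xi^2-\eta^2$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
System & Weights of $(\p_t,\p_x,\p_y)$ & $p_M$ & Equation of $\Char M$ & $\rk_{x,y}M$\\
\hline
KP & $(3,1,2)$ & $\xi\tau+\xi^4+3\eta^2$ & $\xi$ & 1\\
DS & $(2,1,1)$ & $\xi\eta(\tau^2-\Box^2)$ & $\xi\eta(\xi^2-\eta^2)$ & 2\\
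Nizhnik & $(3,1,1)$ & $\xi\eta(\tau-\xi^3-\eta^3)$ & $\xi\eta(\xi^3+\eta^3)$ & 1\\
BLP & $(2,1,1)$ & $\eta(\tau^2-\xi^4)$ & $\xi\eta$ & 2\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:critical}
Over any field~$K$, the module $M$ is critical at every solution of~\eqref{KP} and at every generic solution of~\eqref{DS} or~\eqref{Niz}.
\end{lemma}

\begin{proof}
For KP the polynomial $p_M$ is irreducible, and the claim follows from Lemma~\ref{lem:basic}(i).
The other two systems are treated in three steps.

\medskip\noindent{\bf 1.}
\emph{If $M$ is critical over a differential field~$K_0$, it is critical over any extension~$K$.}
Suppose that over~$K$ there is a nonzero submodule~$Y$ with $p_Y$ a proper divisor of~$p_M$.
We may enlarge $K$ so that the fixed field of its differential automorphisms over~$K_0$ is~$K_0$;
a large saturated differentially closed field has this property~\cite{McGrail}.
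The cycle $p_M$ is a product of distinct absolutely irreducible polynomials with complex coefficients.
Hence the sum of all submodules whose cycles divide~$p_Y$ again has the cycle~$p_Y$.
This sum is invariant under the automorphisms, so it is defined over~$K_0$.
That contradicts criticality over~$K_0$.

\medskip\noindent{\bf 2.}
\emph{The module is critical at a constant solution.}
Take $(q,r,h)=(1,1,0)$ for~\eqref{DS} and $(u,f,g)=(1,0,0)$ for~\eqref{Niz}.
The linearized systems have constant coefficients, and their full determinants are
\[
\xi\eta\tau^2-(\xi\eta-4)\Box^2\qquad\mbox{and}\qquad \xi\eta(\tau-\xi^3-\eta^3)+3(\xi^3+\eta^3).
\]
As polynomials in~$\tau$, both have coprime coefficients.
The second is linear in~$\tau$, and $(\xi\eta-4)/(\xi\eta)$ is not a square.
So both are irreducible.
Over~$\CC$, the module therefore has a single associated prime and has length one at it.
Thus it is critical over~$\CC$ and, by step~1, over every extension.

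\medskip\noindent{\bf 3.}
\emph{Passage to a generic solution.}
The systems are solved for $q_t$, $r_t$, $h_{xy}$ and for $u_t$, $f_y$, $g_x$, respectively.
They are orthonomic with one equation for each unknown, so they have no integrability conditions.
Their coordinate rings are thus polynomial rings in the parametric derivatives,
and a generic solution generates the field of fractions~$K_0$ of such a ring.
The constant solution defines a maximal ideal that is stable under the derivations.
The order of vanishing at this ideal is a discrete valuation of~$K_0$, and the derivations do not decrease it.
So they act on its valuation ring~$O$ and on its residue field~$\kappa$.

Let $M_O\subset M$ be the $O$-span of the variations of the parametric derivatives.
It is stable under the derivations,
and $M_\kappa:=M_O\otimes\kappa$ is the module of step~2 over~$\kappa$.
Moreover, $e(M_\kappa)=e(M)$ by Lemma~\ref{lem:basic}(i).
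For a submodule $Y\subset M$ put $Y_O=Y\cap M_O$.
Since $M_O/Y_O$ is torsion-free over~$O$, the module $Y_\kappa:=Y_O\otimes\kappa$ is a submodule of~$M_\kappa$.

Reduction to the residue field cannot increase the dimension of the span of finitely many elements of a torsion-free $O$-module.
Applying this to the derivatives of generators, we obtain
\[
e(Y_\kappa)\leqslant e(Y),\qquad e(M_\kappa/Y_\kappa)\leqslant e(M/Y).
\]
The two left-hand sides and the two right-hand sides have the same sum, so both inequalities are equalities.
If $Y\ne0$, then $e(Y)>0$ by Lemma~\ref{lem:basic}(i), and hence $Y_\kappa\ne0$.
As $M_\kappa$ is critical, $e(M/Y)=0$.
So $M$ is critical over~$K_0$, and step~1 completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
At a generic solution, none of the systems \eqref{KP}--\eqref{BLP} is a reduction
of the anti-self-dual Yang--Mills equations with a finite-dimensional gauge group or of a Lax system.
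For the KP equation this holds at every solution.
For the BLP system it holds at every solution whose Laplace sequence does not terminate.
\end{theorem}

\begin{proof}
The solution $u=0$, $v=x$ of~\eqref{BLP} has $w_n=1$ for all~$n$.
So every $w_n$ is a nonzero rational differential function on the system,
and the Laplace sequence of a generic solution does not terminate.
By Theorem~\ref{thm:BLP} and Lemma~\ref{lem:critical}, the module $M$ is critical in all the cases listed.

By Table~\ref{tab}, $\Char M$ is a union of lines $V=0$ with constant $V\in\langle\p_x,\p_y\rangle$.
For each of them, $\rk_{x,y}M$ is one of the values $\rk_{V,W}M$.
We compare it with the value at $W=\p_t$, using Lemma~\ref{lem:basic}(ii).
\begin{itemize}\itemsep=0ex
\item[$\circ$] For KP, $V=\p_x$ and $\rk_{x,t}M\geqslant2$, whereas $\rk_{x,y}M=1$.
\item[$\circ$] For DS, $\rk_{V,\p_t}M\geqslant4$ for each of the four lines, whereas $\rk_{x,y}M=2$.
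\item[$\circ$] For the Nizhnik system, $\rk_{V,\p_t}M\geqslant4$ for each of the five lines, whereas $\rk_{x,y}M=1$.
\item[$\circ$] For BLP, $\rk_{y,t}M\geqslant4$, and $\rk_{x,t}M=1$ by Theorem~\ref{thm:BLP}, whereas $\rk_{x,y}M=2$.
\end{itemize}
Thus every $V$ has two different nonzero ranks.
By Theorem~\ref{thm:rank}, no reduction exists.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The rank condition has a simple geometric meaning.
A spectral parameter rules the dispersion surface by lines.
If all these lines lie in planes $V=\mathrm{const}$, then each section by such a plane is a union of lines.
For the Calogero--Bogoyavlenskii--Schiff equation, which is an ASDYM reduction,
the surface is $\tau=\xi^2\eta$, and its sections $\xi=\mathrm{const}$ are indeed lines.
For the KP equation they are parabolas.
Theorem~\ref{thm:rank} is the form of this observation that survives variable coefficients, constraints and differential substitutions.
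It uses only the linearization, so it can be tested on other systems in the same way.

Ward's original wording admits unspecified generalizations of self-duality.
What Theorem~\ref{thm:main} disproves is the conjecture for finite-dimensional gauge groups,
both for the ASDYM equations with an arbitrary conformal symmetry and for all the isospectral systems of Section~\ref{sec:reductions}.
Within these classes, the passage to infinite-dimensional gauge algebras made in~\cite{ACT} cannot be avoided.

Two classes remain outside our results.
The first consists of Lax operators containing~$\p_\lambda$, other than those coming from flat ASDYM equations.
The proof of Proposition~\ref{pro:rank} needs $\lambda$ to commute with~$\D$, and it does not apply to them.
The second consists of constraints for the system~\eqref{BLP} that leave only arbitrary functions of one variable.
These include the Lie reductions of~\cite{MP}, and they are invisible to the invariants used here.

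\end{document}
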